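\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{graphicx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\sm}{\setminus}

\title{Iterated Shared Memory and the Cost of Immediacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard wait-free models of shared memory solve the same tasks, but the classical simulations between them slow an $n$-process protocol by a factor of about $n$. We determine when this loss is necessary. One immediate snapshot takes exactly $n-1$ rounds of iterated atomic snapshots, whereas $r$ successive immediate snapshots take $\Theta(n+r)$ rounds, in place of the known $O(nr)$. In passing from ordinary to iterated memory the factor $n$ cannot be avoided: a task solvable with $4k$ register accesses per process needs exactly $k(n-1)$ rounds of iterated immediate snapshots.
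\end{abstract}

\section{Introduction}

This paper determines the cost, in rounds, of the two simulations that connect read/write memory with the iterated immediate snapshot model. In an iterated model, processes pass through a sequence of memories and use each one once \cite{BG97}. An atomic snapshot reads a whole memory in one step \cite{AADGMS}. An immediate snapshot also guarantees that a process sees everything seen by those it sees \cite{BG93}. Neither iteration nor immediacy changes which tasks can be solved wait-free. The question is how much each changes the time needed to solve them.

\subsection{Contributions}

We give bounds that are exact or tight up to a constant factor, for every number $n\geq 2$ of processes.
\begin{enumerate}
\item In \S\ref{sec:background}, we fix the models and recall the topology of immediate snapshots.
\item In \S\ref{sec:upper}, we simulate $r$ rounds of immediate snapshots by $6(n+r-1)$ rounds of atomic snapshots (Theorem~\ref{thm:upper}).
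\item In \S\ref{sec:lower}, we prove that $n+r-2$ rounds are necessary (Theorem~\ref{thm:lower}). For $r=1$, this shows that the 1993 algorithm of Borowsky and Gafni is exactly round-optimal.
\item In \S\ref{sec:relay}, we show that $s\geq2$ operations per process on a single, reusable snapshot memory cost $\Theta(sn)$ iterated rounds in the worst case, even if the rounds are immediate (Theorem~\ref{thm:relay} and Corollary~\ref{cor:relay}).
\end{enumerate}
Table~\ref{table} in \S\ref{sec:summary} compares these bounds with the earlier ones.

\subsection{Motivations}

Iterated immediate snapshots subdivide a simplex, and so they underlie the topological theory of distributed computability \cite{HS99,BG97,Koz}. Since the work of Hoest and Shavit \cite{HoS}, their rounds have also served as a measure of time. To interpret a bound in that measure, one needs to know the cost of moving into and out of the model.

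For moving out, the standard method is the algorithm of Borowsky and Gafni \cite{BG93}. It builds one immediate snapshot in $n$ rounds of writing and reading, the last of which is trivial. Repeating it costs a factor of $n-1$. Nishimura \cite{Nis} describes its rounds geometrically and shows how to skip some of them for particular tasks. The linear factor is still paid in recent work on bounded registers \cite{DFFRT,TK25,TK26}. We know of no faster general simulation, even with unbounded registers, and of no lower bound that grows with $n$.

For moving in, the simulations of \cite{BG97,GR} also lose a factor of order $n$; see \cite{BGK} for extensions. One might expect that this loss is an artifact. Indeed, Fraigniaud, Paz and Rajsbaum \cite[\S1.2]{FPR} remark that lower bounds for iterated models apply to the non-iterated versions as well. We show that for worst-case steps per process this fails in general, by the largest possible order. Their theorems, which concern iterated models, are unaffected.

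Several ingredients come from earlier work. The stages of our simulation follow the plan of the convergence algorithm \cite{BG97,SHG}: processes agree on nested faces compatible with all earlier decisions, and at least one process decides each time. The three grades of certainty are in the style of graded broadcast and commit--adopt \cite{FM,Gaf}, and acting on behalf of another process goes back to \cite{BGflp}. What we add is an explicit stage of constant length that can be pipelined. The lower bounds use chain maps, as in \cite{HR}, and the threefold subdivision of an edge, as in \cite{HoS}. The new step there is to fix the decision of one process at a time, in a way that passes uncertainty to another process at a later round.

\section{Background}
\label{sec:background}

We recall only what the proofs use. See \cite{HS99,TK26} for fuller accounts.

\subsection{Models}
\label{sec:models}

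The processes are named by $[n]=\{1,\dots,n\}$. They are deterministic and asynchronous, any number may crash, and registers are unbounded. A \define{task} specifies the permitted outputs for each set of participants and each assignment of inputs to them.

In the \define{snapshot model} there is one array, with one entry per process. An \define{operation} is an update of one's own entry followed, at some later time, by an atomic scan of the array.

In an \define{iterated model}, each round uses a fresh array. A process writes a value and then obtains a \define{view}, which is a set of values written in that round, tagged by their writers and including its own. There are three versions.
\begin{itemize}
\item In \define{iterated collect} (IC), entries are read one by one. The value written first belongs to every view.
\item In \define{iterated atomic snapshot} (IAS), the views are \define{nested}, that is, totally ordered by inclusion. Every nested assignment in which each process sees itself can occur.
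\item In \define{iterated immediate snapshot} (IIS), the participants are arranged in an arbitrary ordered partition. Each sees its own block and all earlier blocks.
\end{itemize}
Every IIS execution is an IAS execution, and every IAS execution is an IC execution. The outcomes of different rounds can be chosen independently.

A crashed process may be regarded as one that finishes after the others. It therefore suffices to consider executions in which all participants perform all rounds. A subset of the processes can use a round by ignoring the others. In particular, allowing processes to stop early, as in \cite{HoS}, does not change the worst-case number of rounds.

A \define{state of level $0$} is a process together with its input. A \define{state of level $t$} is a pair $(p,S)$, where the \define{owner} $p$ obtains the view $S$ in round $t$ when everyone writes their state of level $t-1$. A state determines all earlier states of its owner. Any $R$-round protocol is thus described by a \define{decision map} on states of level $R$.

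The task $\IS(n,r)$ asks the participants to output the final states of some $r$-round IIS execution with the same participants and inputs. A solution simulates every $r$-round IIS protocol. For $r\geq 1$, let
\[
\rho(n,r)=\text{the least number of IAS rounds in which $\IS(n,r)$ can be solved.}
\]
In round $t$ of the Borowsky--Gafni algorithm \cite{BG93}, only undecided processes take part, and one that sees $n-t+1$ of them returns their inputs. After $n-1$ rounds at most one process is left, and it returns its own input. This solves $\IS(n,1)$ in IC, so
\begin{equation}
\label{eq:BG}
\rho(n,r)\leq r(n-1).
\end{equation}

\subsection{The Chromatic Subdivision}
\label{sec:Ch}

A \define{vertex} is a pair $(p,V)$ with $p\in V\subseteq[n]$; it has owner $p$ and view $V$. Two vertices $(p,V)$ and $(q,W)$ are \define{compatible} if
\begin{equation}
\label{eq:compatible}
V=W,\qquad\text{or}\qquad V\subseteq W\sm\{q\},\qquad\text{or}\qquad W\subseteq V\sm\{p\}.
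\end{equation}
A \define{face} is a set of pairwise compatible vertices. Its owners are distinct and its views are nested. Taking successive differences of the views shows that the faces with views inside $P$ are exactly the subsets of outcomes of one IIS round on $P$.

More generally, fix the inputs, and let $\Ch^r(P)$ be the simplicial complex whose facets are the sets of final states of $r$-round IIS executions on $P$.

\begin{theorem}[\cite{HS99,Koz}]
\label{thm:subdivision}
The complex $\Ch^r(P)$ is a subdivision of the simplex on $P$, in which the face on $Q\subseteq P$ is subdivided by $\Ch^r(Q)$.
\end{theorem}

\subsection{Chains and Cycles}

For $I\subseteq[n]$, an \define{$I$-chain} is a finite sum over $\Ftwo$ of tuples $\sigma=(\sigma_p)_{p\in I}$, with $\sigma_p$ a state of $p$. We identify $\sigma$ with $\bigotimes_p\sigma_p$, and write $\sigma\in z$ if $\sigma$ is a term of the chain $z$. The linear map $\partial_p$ deletes coordinate $p$. A chain $z$ is a \define{cycle} if $\partial_pz=0$ for all $p\in I$. This is the usual notion of a reduced cycle modulo $2$.

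For a state $v$ of $p$, the \define{link} $z/v$ is obtained by keeping the terms that contain $v$ and deleting $v$ from them. Links by tuples are defined by repetition. For $q\ne p$ we have $\partial_q(z/v)=(\partial_qz)/v$, so links of cycles are cycles. An owner-preserving map $f$ of states induces a linear map $f_*$ that commutes with each $\partial_p$ and satisfies
\begin{equation}
\label{eq:link}
(f_*z)/v=\sum_{w:\,f(w)=v}f_*(z/w).
\end{equation}
Let $\Ch\,\sigma$ be the sum of the outcomes of one IIS round started from $\sigma$, and extend linearly.

\begin{lemma}
\label{lem:chainmap}
$\partial_p\Ch=\Ch\,\partial_p$.
\end{lemma}
\begin{proof}
If $\{p\}$ is a block other than the last, merge it with the next block. This changes only the view of $p$, and it pairs off all ordered partitions except those whose last block is $\{p\}$. The pairs cancel under $\partial_p$. What remains is the sum over the ordered partitions of the other processes.
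\end{proof}

Write $\iota_P$ for the tuple of initial states of $P$, and put $T=\Ch^r\iota_{[n]}$.

\begin{lemma}
\label{lem:unique}
\leavevmode
\begin{enumerate}
\item For $P\neq\emptyset$, no nonzero $P$-cycle is supported on $\Ch^r(P)$.
\item Let $\tau$ be a simplex of $\Ch^r([n])$ lying in no $\Ch^r(Q)$ with $Q\neq[n]$, and let $I\neq\emptyset$ be the set of processes with no state in $\tau$. Then $T/\tau$ is the only nonzero $I$-cycle supported on the link of $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:subdivision}, $\Ch^r(P)$ is a ball, which gives (1). In (2), $\tau$ is an interior simplex of a triangulated ball. Its link therefore has the homology of a sphere of dimension $|I|-1$ \cite[\S63]{Mun}, and so supports exactly one nonzero $I$-cycle. The chain $T/\tau$ is nonzero, and $\partial_q(T/\tau)=(\Ch^r\iota_{[n]\sm\{q\}})/\tau=0$ for $q\in I$.
\end{proof}

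\section{The Pipelined Simulation}
\label{sec:upper}

\subsection{Open Vertices}

We build each immediate snapshot a few vertices at a time. The difficulty is that no process need know exactly which face has been built so far.

\begin{definition}
A vertex $(x,S)$ is \define{open over} a face $F$ if, for every $(w,W)\in F$,
\[
W\subseteq S\sm\{x\}\qquad\text{or}\qquad S\subseteq W\sm\{w\}.
\]
\end{definition}

Such a vertex is compatible with every vertex of $F$. Its owner owns no vertex of $F$, since both alternatives fail when $x=w$.

For a set $K$ of vertices, let $U(K)$ be the union of their views. The next lemma produces an open vertex by a rule that does not mention $F$.

\begin{lemma}
\label{lem:choice}
Let $K'\subseteq K$ be sets of vertices open over $F$, with $U(K')\neq U(K)$. Among the vertices $(q,S)\in K$ with $S\not\subseteq U(K')$, choose one with $|S|$ largest. Put $x=q$ if $q\notin U(K')$, and otherwise take any $x\in S\sm U(K')$. Then $x\notin U(K')$, and $(x,U(K))$ is open over $F$.
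\end{lemma}
\begin{proof}
By construction $x\in U(K)\sm U(K')$. Fix $(w,W)\in F$. Call $(q',S')\in K$ \emph{low} if $S'\subseteq W\sm\{w\}$, and \emph{high} if $W\subseteq S'\sm\{q'\}$. Every vertex of $K$ is one or the other.

If all are low, then $U(K)\subseteq W\sm\{w\}$. Otherwise $W\subseteq U(K)$, and we must show that $x\notin W$. If $K'$ has a high vertex, then $W\subseteq U(K')$, so $x\notin W$. If it has none, then $U(K')\subseteq W\sm\{w\}$. In that case every high vertex is eligible in the choice of $(q,S)$, and has a larger view than every low vertex. So $(q,S)$ is high. Hence $q\notin W$, which gives $q\notin U(K')$ and $x=q\notin W$.
\end{proof}

\subsection{A Stage of Six Rounds}

\begin{lemma}
\label{lem:meetjoin}
Suppose the values written in an IAS round are nested sets. Then the least set seen by any process is contained in the greatest set seen by any process.
\end{lemma}
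\begin{proof}
Some written set is seen by everyone, and it lies between the two.
\end{proof}

\begin{definition}
In a \define{stage}, each participant $p$ proposes a vertex and performs six IAS rounds.
\begin{enumerate}
\item Write the proposal. Let $K_p$ be the set of proposals seen.
\item Write $K_p$. Let $\mathcal K_p$ be the family of sets seen.
\item Write $\mathcal K_p$. Let $\mathcal K_p^-$ and $\mathcal K_p^+$ be the least and greatest families seen. Choose $K\in\mathcal K_p^-$. Let $K'$ be the greatest member of $\mathcal K_p^+$ with $U(K')\subsetneq U(K)$, or $\emptyset$ if there is none. Let $v_p=(x,U(K))$ be given by the rule in Lemma~\ref{lem:choice}.
\item Write $v_p$. Let $X_p$ be the set of vertices seen.
\item Write $X_p$. Let $X_p^-$ and $C_p$ be the least and greatest sets seen.
\item Write $X_p^-$. Let $A_p$ and $B_p$ be the least and greatest sets seen.
\end{enumerate}
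The process returns $(A_p,B_p,C_p)$. Arbitrary choices are made by any fixed rule.
\end{definition}

Since views are nested and nonempty, so are the sets $K_p$, the families $\mathcal K_p$, and the sets $X_p$. Each $X_p^-$ is one of the sets $X_q$. Thus the least and greatest elements above exist, and $K'\subseteq K$ in the third round.

\begin{proposition}
\label{prop:stage}
Suppose all proposals are open over a face $F$. Then the set $G$ of all the $v_p$ is a face. Its vertices are open over $F$, and their views are unions of proposed views. For any participants $p,q,s$,
\begin{equation}
\label{eq:grades}
\emptyset\neq A_p\subseteq B_q\subseteq C_s\subseteq G.
\end{equation}
\end{proposition}
\begin{proof}
Openness follows from Lemma~\ref{lem:choice}. Consider $v_p=(x,U(K))$ and $v_q=(y,U(L))$. The sets $K$ and $L$ are nested, so either the two views are equal or, say, $U(K)\subsetneq U(L)$. In the latter case $K\in\mathcal K_p^-\subseteq\mathcal K_q^+$ by Lemma~\ref{lem:meetjoin}. The set $L'$ used by $q$ in the third round therefore contains $K$. Since $y\notin U(L')$, we obtain $U(K)\subseteq U(L)\sm\{y\}$. So $G$ is a face.

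Every returned set is one of the sets $X_u$, and hence is a nonempty subset of $G$. Lemma~\ref{lem:meetjoin} in the sixth round gives $A_p\subseteq B_q$. Finally, $B_q=X_u^-$ for some $u$, and the same lemma in the fifth round gives $X_u^-\subseteq C_s$.
\end{proof}

We use \eqref{eq:grades} as follows. A process $q$ decides when it finds a vertex of its own in $B_q$. Then $A_p$ is a nonempty set of decisions that $p$ knows for certain, while $C_p$ contains every decision of the stage. The first lets $p$ start on the next immediate snapshot. The second lets it continue the present one safely.

\subsection{A Simulation Theorem}

Let $P$ be the set of participants. We use a grid of stages $(i,j)$, with $1\leq i\leq n$ and $1\leq j\leq r$. Column $j$ produces the $j$th immediate snapshot, and each process will \define{commit} to one vertex in that column.

Let $F_{i,j}$ be the set of vertices committed in stages $(1,j),\dots,(i,j)$, and let $D_{i,j}$ be the set of their owners. Both are empty for $i=0$. Put $D_{i,0}=P$ for all $i\geq0$. Each process $p$ keeps, for each column $j$, a set $M_p^j$ of vertices, initially empty.

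Stage $(i,j)$ is run by the processes $p\in P\sm D_{i-1,j}$, as follows.
\begin{enumerate}
\item[(a)] Choose a \define{client} $q$. If $p\in D_{i-1,j-1}$, take $q=p$. Otherwise $j\geq2$ and $p$ ran stage $(i,j-1)$; take the owner of a vertex in the set $A_p$ returned by that stage.
\item[(b)] Let $Y$ be the greatest view in $M_p^j$ that omits $q$, or $\emptyset$ if there is none. Propose $(q,Y\cup\{q\})$, and obtain $(A_p,B_p,C_p)$.
\item[(c)] If $B_p$ contains a vertex owned by $p$, commit to it.
\item[(d)] Delete from $M_p^j$ every vertex incompatible with some vertex of $C_p$. Then add $C_p$ to $M_p^j$.
\end{enumerate}
A process tests only its own membership in the sets $D_{i,j}$, so these instructions are local.

\begin{lemma}
\label{lem:invariant}
After stage $(i,j)$, the following hold, where $p$ ranges over the participants of that stage.
\begin{enumerate}
\item $F_{i,j}$ is a face, and $M_p^j$ is a face containing it.
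\item Every view in $F_{i,j}$ or $M_p^j$ is contained in $D_{i,j-1}$. In particular, $D_{i,j}\subseteq D_{i,j-1}$.
\item Every vertex of $A_p$ is committed in this stage.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i+j$. If the stage has no participants, then $F_{i,j}=F_{i-1,j}$ and the claims are inherited. Otherwise put $F=F_{i-1,j}$. Each participant $p$ ran all earlier stages of the column. So on entry $M_p^j$ is a face containing $F$, with views inside $D_{i-1,j-1}\subseteq D_{i,j-1}$.

First, every client $q$ satisfies
\begin{equation}
\label{eq:client}
q\in D_{i,j-1}\sm D_{i-1,j}.
\end{equation}
This is immediate in the first case of (a). In the second, $q$ commits in stage $(i,j-1)$ by (3), so $q\in D_{i,j-1}\sm D_{i-1,j-1}$. Since $D_{i-1,j}\subseteq D_{i-1,j-1}$, we obtain \eqref{eq:client}.

Next, the proposal $(q,Y\cup\{q\})$ is open over $F$. Let $(w,W)\in F\subseteq M_p^j$. If $q\notin W$, then $W\subseteq Y$ by the choice of $Y$. If $q\in W$, then $W\not\subseteq Y$, so \eqref{eq:compatible} gives $Y\subseteq W\sm\{w\}$. Also $q\neq w$ by \eqref{eq:client}. Hence $Y\cup\{q\}\subseteq W\sm\{w\}$.

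Proposition~\ref{prop:stage} now applies, and $F\cup G$ is a face. All proposed views lie in $D_{i,j-1}$, and hence so do the views in $G$. This proves (2). By \eqref{eq:grades}, every newly committed vertex lies in every $C_p$. No vertex of $F$ is deleted in (d), since $C_p\subseteq G$, and the result of (d) is pairwise compatible. This proves (1).

Finally, the owner $x$ of a vertex in $A_p$ lies in $D_{i,j-1}\subseteq P$. It does not lie in $D_{i-1,j}$, because the vertex is open over $F$. So $x$ runs the stage. It finds the vertex in $B_x$ by \eqref{eq:grades}, and this is its only vertex in the face $G$. This proves (3).
\end{proof}

\begin{theorem}
\label{thm:upper}
For all $n\geq2$ and $r\geq1$, we have $\rho(n,r)\leq 6(n+r-1)$.
\end{theorem}
\begin{proof}
If $D_{i-1,j}\neq P$, then stage $(i,j)$ has a participant $p$. Since $A_p\neq\emptyset$, some process commits in that stage. Thus $D_{n,j}=P$ for every $j$, and the faces $F_{n,1},\dots,F_{n,r}$ describe an $r$-round IIS execution on $P$.

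The processes must also learn their states in this execution. To that end, let every occurrence of a name $q$ in column $j$ carry the simulated state of $q$ of level $j-1$. A name enters the column only as a client in (a). In the first case of (a), $p$ knows its own state. In the second, the chosen vertex of $A_p$ is the one to which $q$ commits in column $j-1$. Together with the states it carries, it is the required state of $q$. So by induction on $j$, a process that commits in column $j$ knows its simulated state of level $j$.

Stage $(i,j)$ uses only results of stages with a smaller index sum. All stages with the same sum can therefore share six IAS rounds. Each process writes a tuple with one component for each of these stages that it runs, and the views remain nested in each component. There are $n+r-1$ possible sums.
\end{proof}

\begin{corollary}
\label{cor:registers}
The task $\IS(n,r)$ can be solved with $O((n+r)\,n\log n)$ steps per process on single-writer registers, and with $O((n+r)\,n)$ steps on multi-writer registers.
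\end{corollary}
\begin{proof}
An update and an atomic scan can be implemented wait-free with $O(n\log n)$ steps on single-writer registers \cite{AR}, and with $O(n)$ steps on multi-writer registers \cite{IMCT}. Use one such object for each round.
\end{proof}

Repeating the Borowsky--Gafni algorithm takes order $rn^2$ steps. For $r\geq n$, the corollary lowers the single-writer cost per simulated round from $O(n^2)$ to $O(n\log n)$.

\section{The Cost of Immediacy}
\label{sec:lower}

We now show that both terms of $n+r$ are needed. Throughout this section each process has a single, fixed input, and $R$ is the number of rounds of an IAS protocol.

The plan is to stop an execution so that each undecided process could independently be in either of two states. Running alone, such a process can reach only two decisions. The task forces a third, which it can reach only by seeing another undecided process in a later round.

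\subsection{Partial Executions}

A \define{memory} is a sequence $\mu=(\mu_1,\dots,\mu_R)$, where $\mu_t$ is a set of states of level $t-1$ with distinct owners, and every owner in $\mu_{t+1}$ is an owner in $\mu_t$. The \define{level} $\ell_\mu(q)$ is the number of sets $\mu_t$ in which $q$ owns a state.

A tuple $(\sigma_q)_{q\in[n]}$ is \define{legal} for $\mu$ if there is a partial IAS execution in which each $q$ performs exactly the first $\ell_\mu(q)$ rounds and ends in state $\sigma_q$, and in which the set of values written in round $t$ is $\mu_t$.

\begin{lemma}
\label{lem:top}
Suppose $t=\ell_\mu(q)\geq1$. Replacing the state of $q$ in a legal tuple by $(q,\mu_t)$ gives a legal tuple.
\end{lemma}
\begin{proof}
Every view of round $t$ is contained in $\mu_t$, so these views remain nested. Since $q$ does not write again, no other state changes.
\end{proof}

This lemma fails for immediate snapshots. It is the only place where the proof uses the additional executions of IAS.

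Let $\sigma=(\sigma_q)_{q\in I}$, with $\sigma_q$ of level $\ell_\mu(q)$. Call $q\in I$ \define{late} in round $t$ if $\ell_\mu(q)<t$. A \define{completion} of $\sigma$ chooses, for $t=1,\dots,R$, an ordered partition of the late processes. Each of them sees $\mu_t$, together with the current states of the late processes in its own and earlier blocks. Let $E_\mu\sigma$ be the sum of the final $I$-tuples over all completions, and extend linearly. A completion of a legal tuple is an IAS execution.

\begin{lemma}
\label{lem:E}
The map $E_\mu$ is injective and commutes with every $\partial_q$.
\end{lemma}
\begin{proof}
A final tuple determines both $\sigma$ and the completion, so no terms cancel. Round $t$ fixes the coordinates that are not late. On the late coordinates it acts by $\Ch$, followed by adding $\mu_t$ to each view. By Lemma~\ref{lem:chainmap}, this commutes with $\partial_q$.
\end{proof}

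\subsection{Boxes}

\begin{definition}
A \define{frame} $(\mu,I,d,z)$ consists of a memory $\mu$, a set $I\subseteq[n]$, a tuple $d$ of states of level $R$ for the processes outside $I$, and an $I$-chain $z$, such that $d\otimes\sigma$ is legal for $\mu$ for every $\sigma\in z$. It is a \define{box} if
\[
z=\bigotimes_{q\in I}(a_q+b_q)\qquad\text{for some states } a_q\neq b_q.
\]
\end{definition}

In a box, $z$ is a cycle, and hence so is $E_\mu z$. The next lemma recovers boxes after the final state of one more process has been fixed.

\begin{lemma}
\label{lem:peel}
Let $(\mu,I,d,z)$ be a frame with $|I|\geq2$. Let $w$ be a state of level $R$ of some $p\in I$, and suppose $(E_\mu z)/w$ is a nonzero cycle. Then there are a memory $\nu$ and boxes $(\nu,I\sm\{p\},d\otimes w,z_i)$ such that
\[
(E_\mu z)/w=\sum_iE_\nu z_i.
\]
Every $q\in I\sm\{p\}$ has $\ell_\nu(q)\geq1$. If $w$ records that $p$ saw $q$ in round $t$, then $\ell_\nu(q)\geq t$.
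\end{lemma}
\begin{proof}
Let $\mathcal X$ be the nonempty set of executions obtained by completing a term of $z$ so that $p$ ends in $w$. Put $N_{R+1}=\{w\}$. For $t=R,\dots,1$, let $N_t$ be the union of the views of the states in $N_{t+1}$, and put
\[
\nu_t=\mu_t\cup N_t.
\]
In every execution of $\mathcal X$, the members of $\nu_t$ are written in round $t$, so their owners are distinct. Since each process sees itself, every owner in $\nu_{t+1}$ is an owner in $\nu_t$. Thus $\nu$ is a memory. It has $\ell_\nu\geq\ell_\mu$ and $\ell_\nu(p)=R$, and it satisfies the last assertion of the lemma.

Consider an execution in $\mathcal X$. We claim that if $\ell_\nu(q)\geq t$, then the view of $q$ in round $t$ is contained in $\nu_t$. If $\ell_\mu(q)\geq t$, that view is contained in $\mu_t$. Otherwise $q$ is late, and its value lies in the view of some state in $N_{t+1}$. The owner $x$ of that state is also late in round $t$, because the other processes see only values in $\mu_t$. So the block of $q$ is no later than the block of $x$. The view of $q$ is then contained in that of $x$, and hence in $N_t$.

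By the claim, the late processes with a value in $\nu_t$ fill an initial segment of the blocks of round $t$. Stopping each $q$ after round $\ell_\nu(q)$ therefore gives a tuple $d\otimes w\otimes\sigma'$ that is legal for $\nu$, and the execution is a completion of $\sigma'$ with respect to $\nu$. Conversely, every completion of $\sigma'$ with respect to $\nu$ belongs to $\mathcal X$: in each round, append its blocks to the initial segment. Letting $y$ be the sum of the distinct tuples $\sigma'$, we obtain
\[
(E_\mu z)/w=E_\nu y.
\]

By Lemma~\ref{lem:E}, $y$ is a nonzero cycle. So each $q\in I\sm\{p\}$ has at least two different states among the terms of $y$. It has only one state of level $0$, and hence $\ell_\nu(q)\geq1$. Put $u_q=(q,\nu_{\ell_\nu(q)})$.

The linear map that sends each state $v$ in coordinate $q$ to $v+u_q$ takes $y$ to $y+u_q\otimes\partial_qy=y$. Applying these maps in all coordinates gives
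\[
y=\sum_{\sigma'\in y}\ \bigotimes_{q\in I\sm\{p\}}(\sigma'_q+u_q).
\]
By repeated use of Lemma~\ref{lem:top}, each nonzero summand defines a box.
\end{proof}

\begin{example}
Take $n=3$, one round, and $w=(1,123)$, writing views as strings. The link of $w$ in $\Ch\,\iota_{[3]}$ is the hexagon
\[
(2,2),\quad(3,23),\quad(2,23),\quad(3,3),\quad(2,123),\quad(3,123).
\]
Atomic snapshots also permit the chord from $(2,23)$ to $(3,123)$. The chord splits the hexagon into two squares, each of which is a box.
\end{example}

\subsection{Three Decisions}

Let $(p_1,V_1),\dots,(p_k,V_k)$ be distinct vertices forming a face, with $V_1=[n]$, and put $I=[n]\sm\{p_1,\dots,p_k\}$. Call this sequence \define{narrow} if $I\subseteq W\sm Y$ for two consecutive members $Y\subsetneq W$ of the nested family $\{\emptyset,V_1,\dots,V_k\}$.

The sequence determines a simplex $\tau$ of $\Ch^r([n])$. It consists of the final states of $p_1,\dots,p_k$ when their first views are $V_1,\dots,V_k$ and every later round begins with the blocks $\{p_1\},\dots,\{p_k\}$. Since $V_1=[n]$, Lemma~\ref{lem:unique}(2) applies to $\tau$ when $I\ne\emptyset$. Appending a vertex to the sequence adds one state to $\tau$ and leaves the others unchanged.

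\begin{lemma}
\label{lem:three}
Suppose the sequence is narrow and $|I|\geq2$. For each $p\in I$, there are three different views $V$ for which appending $(p,V)$ gives a narrow sequence. If $|I|=2$, then $T/\tau$ has at least $6\cdot3^{r-1}$ terms.
\end{lemma}
\begin{proof}
Take the views
\[
Y\cup\{p\},\qquad Y\cup I,\qquad W.
\]
Each $V_i$ either lies in $Y$ or contains $W$. In the first case $V_i\subseteq V\sm\{p\}$ for all three choices of $V$. In the second, $p_i\notin Y$ by \eqref{eq:compatible}, so $Y\cup I\subseteq V_i\sm\{p_i\}$; also $W=V_i$ or $W\subseteq V_i\sm\{p_i\}$. Thus all three choices give faces. They are different, since $|I|\geq2$ and since taking $V_i=W$ shows that $Y\cup I\neq W$. The new sequences are narrow, with respective pairs
\[
(Y\cup\{p\},\,W),\qquad(Y,\,Y\cup I),\qquad(Y,\,W).
\]

If $|I|=2$, the face has the following six extensions to both members of $I$. Both may have view $Y\cup I$, or both may have view $W$. Alternatively, either member $p$ may have view $Y\cup\{p\}$, while the other has view $Y\cup I$ or $W$. Each later round can then be finished with any of the three ordered partitions of $I$.
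\end{proof}

\subsection{A Lower Bound Theorem}

\begin{theorem}
\label{thm:lower}
For all $n\geq2$ and $r\geq1$, we have $\rho(n,r)\geq n+r-2$.
\end{theorem}
\begin{proof}
Let $f$ be the decision map of an $R$-round IAS protocol for $\IS(n,r)$. We first show that
\begin{equation}
\label{eq:degree}
f_*\Ch^R\iota_P=\Ch^r\iota_P\qquad\text{for all }P\subseteq[n].
\end{equation}
This is trivial for $P=\emptyset$. Otherwise both sides are supported on $\Ch^r(P)$. Their sum is a cycle, by Lemma~\ref{lem:chainmap} and induction on $|P|$, so it vanishes by Lemma~\ref{lem:unique}(1). Counting terms in \eqref{eq:degree} for $|P|=2$ gives $3^R\geq3^r$. This settles $n=2$, so assume $n\geq3$.

For $k=1,\dots,n-2$ we construct a box $(\mu,I,d,z)$ such that
\begin{enumerate}
\item[(i)] $f(d)$ is the simplex $\tau$ of a narrow sequence of length $k$;
\item[(ii)] $f_*E_\mu z\neq0$;
\item[(iii)] some process in $I$ has level at least $k$.
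\end{enumerate}
Each term of $d\otimes E_\mu z$ comes from an IAS execution, so the cycle $f_*E_\mu z$ is supported on the link of $\tau$. By Lemma~\ref{lem:unique}(2), conditions (i) and (ii) therefore imply
\begin{equation}
\label{eq:full}
f_*E_\mu z=T/\tau.
\end{equation}

\emph{The first box.} Let $v$ be the state determined by the narrow sequence with the single vertex $(1,[n])$. Since $T/v\neq0$, equations \eqref{eq:link} and \eqref{eq:degree} give a state $w$ with $f(w)=v$ and $f_*((\Ch^R\iota_{[n]})/w)\neq0$. The state $w$ occurs in no execution on a proper subset of $[n]$, because its decision names every process. So $(\Ch^R\iota_{[n]})/w$ is a cycle, by Lemma~\ref{lem:chainmap}. Apply Lemma~\ref{lem:peel} to the frame with empty memory and chain $\iota_{[n]}$. At least one of the resulting boxes satisfies (ii), and all satisfy (i) and (iii) for $k=1$.

\emph{The next box.} Suppose we have a box for some $k<n-2$. Choose $p\in I$ of greatest level $\ell\geq k$. Call a state of $p$ occurring in $E_\mu z$ \emph{quiet} if $p$ sees no other member of $I$ in any round $t>\ell$. In those rounds it then sees only $\mu_t$ and its own value. A quiet state is therefore determined by the state of $p$ at level $\ell$, and there are at most two quiet states.

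Lemma~\ref{lem:three} gives three states of $p$ that extend $\tau$ to the simplex of a narrow sequence. One of them, say $v$, is not the decision of a quiet state. Since $(T/\tau)/v\neq0$, equations \eqref{eq:link} and \eqref{eq:full} give a state $w$ with
\[
f(w)=v\qquad\text{and}\qquad f_*\big((E_\mu z)/w\big)\neq0.
\]
The state $w$ is not quiet, so it records that $p$ saw some $q\in I\sm\{p\}$ in a round $t\geq\ell+1$. The chain $(E_\mu z)/w$ is a cycle, being a link of one. Lemma~\ref{lem:peel} now gives boxes in which $q$ has level at least $k+1$, and at least one of them satisfies (ii).

\emph{The last box.} For $k=n-2$ we have $|I|=2$, and the greater of the two levels is some $\ell\geq n-2$. The chain $z$ has four terms. In each round up to $\ell$ at most one process is late, and in each later round there are three ordered partitions. Thus $E_\mu z$ has $4\cdot3^{R-\ell}$ terms. By \eqref{eq:full} and Lemma~\ref{lem:three},
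\[
4\cdot3^{R-\ell}\geq6\cdot3^{r-1}.
\]
Hence $R-\ell\geq r$, and $R\geq n+r-2$.
\end{proof}

\begin{corollary}
We have $\rho(n,r)=\Theta(n+r)$. One immediate snapshot takes exactly $n-1$ rounds, both in IAS and in IC.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:upper} and~\ref{thm:lower} with the IC algorithm behind \eqref{eq:BG}. Lower bounds for IAS hold for IC as well.
\end{proof}

\section{The Cost of Iteration}
\label{sec:relay}

By Theorem~\ref{thm:upper}, the linear cost of immediacy need be paid only once. In this section we show that the linear cost of iteration multiplies the running time.

\subsection{The Relay Task}

\begin{definition}
Let $k\geq1$ and $L=3^k+1$. In the \define{relay task}, process $1$ has an input bit $b_1$. Each process $i\geq2$ outputs an odd integer $x_i\in[1,L-1]$, which defines a bit
\[
b_i=\tfrac12(x_i-1)\bmod 2.
\]
Each process $i\leq n-1$ outputs an even integer $y_i\in[0,L]$. For every participant $i\leq n-1$, we require that
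\[
\begin{cases}
|y_i-x_{i+1}|=1&\text{if $i+1$ participates,}\\
y_i=Lb_i&\text{if $i+1$ does not participate.}
\end{cases}
\]
\end{definition}

\begin{proposition}
\label{prop:relay}
The relay task can be solved wait-free with at most $2k$ writes and $2k$ reads per process, using single-writer single-reader registers. It can also be solved in $k(n-1)$ rounds of IC.
\end{proposition}
\begin{proof}
Processes $i$ and $i+1$ use the standard two-process protocol for approximate agreement, starting at positions $L$ and $1$ respectively. In step $t=1,\dots,k$, each writes its position to a fresh register and reads its partner's register for that step. If it finds a position there, it moves two thirds of the way toward it.

When both run the protocol, at least one sees the other in each step. Whether one or both move, their distance is divided by exactly $3$. A move in step $t$ has the even length $2\cdot3^{k-t}$. So they end at adjacent integers in $[1,L]$, with $i$ at an even one and $i+1$ at an odd one. A process that runs alone does not move.

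Process $i$ first runs the protocol with $i-1$, if $i\geq2$, and takes its final position as $x_i$. If $i\leq n-1$, it then inspects $b_i$. If $b_i=1$, it runs the protocol with $i+1$ and takes its final position as $y_i$. If $b_i=0$, it skips that protocol and outputs $y_i=0$; in this case $x_{i+1}=1$. The requirements hold in each case.

In IC, run the protocol between $i$ and $i+1$ in rounds $(i-1)k+1,\dots,ik$.
\end{proof}

\subsection{A Separation Theorem}

\begin{theorem}
\label{thm:relay}
The relay task takes exactly $k(n-1)$ rounds in each of IC, IAS and IIS.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:relay}, it suffices to show that an $R$-round IIS protocol has $R\geq k(n-1)$. For $i=1,\dots,n$, we construct two executions $\alpha_0,\alpha_1$ on $\{1,\dots,i\}$ and an integer $\ell$ with $k(i-1)\leq\ell\leq R$, such that
\begin{enumerate}
\item[(i)] processes $1,\dots,i-1$ have the same states in both executions, and so does process $i$ at levels below $\ell$;
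\item[(ii)] in both executions, $\{i\}$ is the last block of every round after $\ell$;
\item[(iii)] $b_i=0$ in $\alpha_0$, and $b_i=1$ in $\alpha_1$.
\end{enumerate}
The case $i=n$ proves the theorem. For $i=1$, take the two solo executions and $\ell=0$.

Suppose the executions are given for some $i<n$. Add process $i+1$ to each of them as follows. In rounds up to $\ell$, append the block $\{i+1\}$. In each later round, replace the last block $\{i\}$ by any ordered partition of $\{i,i+1\}$. The states of $1,\dots,i-1$ are the same in all these executions.

For $\ell\leq t\leq R$, let $\Gamma_t$ be the graph whose edges are the pairs of level-$t$ states of $i$ and $i+1$ that occur together. By (i)--(iii), process $i$ has two states of level $\ell$, while $i+1$ has one. So $\Gamma_\ell$ is a path with two edges. Each further round subdivides every edge into three. Thus $\Gamma_t$ is a path with $2\cdot3^{t-\ell}$ edges, and exactly $3^{t-\ell}-1$ of its interior vertices belong to $i$.

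The ends of $\Gamma_R$ are the final states of $i$ in $\alpha_0$ and $\alpha_1$, where $i+1$ does not participate. Label each vertex of $\Gamma_R$ by its output $y_i$ or $x_{i+1}$. The labels then run from $0$ to $L$ in steps of $\pm1$.

For an even $e$ with $2\leq e\leq L-2$, the first vertex labelled $e+1$ is immediately preceded by vertices labelled $e-1$ and $e$, in that order. Hence $i$ has an interior vertex $w_e$, labelled $e$, whose two neighbors give different values of $b_{i+1}$. This provides $(3^k-1)/2$ distinct vertices $w_e$.

For an interior vertex $w$ of $i$, let $t(w)>\ell$ be the last round in which $i$ sees $i+1$. If $t(w)\leq t\leq R$, then $w$ is determined by its earlier state of level $t$, which is an interior vertex of $\Gamma_t$. So at most $3^{k-1}-1$ such vertices have $t(w)<\ell+k$. Since $3^{k-1}-1<(3^k-1)/2$, some $w=w_e$ has $t(w)\geq\ell+k$.

Take an execution containing $w$. Round $t(w)$ ends either with the block $\{i,i+1\}$ or with the blocks $\{i+1\},\{i\}$. Every later round ends with $\{i\},\{i+1\}$. Switching between the two endings of round $t(w)$ changes the states of $i+1$ from level $t(w)$ onward, and changes nothing else. The two executions so obtained give the two edges of $\Gamma_R$ at $w$. They therefore satisfy (i)--(iii) for $i+1$, with $t(w)$ in place of $\ell$.
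\end{proof}

For $k=1$, this is a task with a bounded number of outputs per process that takes four register accesses in ordinary memory and $n-1$ rounds in IIS. No separation of larger order is possible, because of the following known simulation. We include its proof to make the round count explicit.

\begin{proposition}[Gafni--Rajsbaum \cite{GR}; see also \cite{BG97}]
\label{prop:GR}
A task solvable in the snapshot model with at most $s$ operations per process is solvable in $sn$ rounds of IC.
\end{proposition}
\begin{proof}
Each process holds a set of simulated updates, initially just its first one. In round $t$, each unfinished process writes its set and replaces it by the union of the sets it sees. If the union has exactly $t$ elements, the process uses it as the result of its pending scan. It then either finishes or adds its next update.

Inductively, every set written in round $t$ has at least $t$ elements. A union of size $t$ therefore equals the set written first, which all unfinished processes see. So the scan results increase with the round, and those of one round are equal. Each contains the latest update of the scanning process, but not its next one. For each such round in order, perform the new updates in its result and then its scans. This is an execution of the snapshot model with the simulated results. There are at most $sn$ updates, so no process is left to write in round $sn+1$.
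\end{proof}

\begin{corollary}
\label{cor:relay}
Let $s\geq2$. In each of IC, IAS and IIS, the largest round complexity of a task solvable with $s$ snapshot-model operations per process lies between $\lfloor s/2\rfloor(n-1)$ and $sn$.
\end{corollary}
\begin{proof}
The upper bound is Proposition~\ref{prop:GR}. For the lower bound, apply Theorem~\ref{thm:relay} with $k=\lfloor s/2\rfloor$. The register protocol of Proposition~\ref{prop:relay} takes at most $2k$ operations when each process stores all its registers in its own entry.
\end{proof}

\section{Summary}
\label{sec:summary}

Table~\ref{table} collects the results. In the worst case, and up to constant factors, removing immediacy adds $n$ to the running time of a protocol, while imposing iteration multiplies it by $n$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l||l|l|}
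\hline
simulated & cost measured in & classical simulation & this paper\\
\hline
one IIS round & IAS or IC rounds & $n-1$ & exactly $n-1$\\
\hline
$r$ IIS rounds & IAS rounds & $r(n-1)$ & between $n+r-2$ and $6(n+r-1)$\\
\hline
$r$ IIS rounds & single-writer steps & $O(rn^2)$ & $O((n+r)\,n\log n)$\\
\hline
$s\geq2$ snapshot operations & IC, IAS or IIS rounds & $sn$ & at least $\lfloor s/2\rfloor(n-1)$\\
\hline
\end{tabular}}
\caption{Worst-case cost per process of simulations among wait-free models.}
\label{table}
\end{table}

Our lower bounds count rounds. They do not determine the step complexity of a single immediate snapshot in non-iterated memory, which we leave open. We have also not determined the exact value of $\rho(n,r)$ for general $n\geq3$ and $r\geq2$.

\end{document}
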